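# Sharp Caffarelli–Kohn–Nirenberg inequalities characterise measure expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhang proved that a metric measure space has a monotone volume ratio if it has finite Gaussian integrals and supports the whole sequence $k=0,1,2,\dots$ of $L^2$-Caffarelli–Kohn–Nirenberg inequalities with the Euclidean constants. We determine exactly which spaces support this sequence. On any complete separable space, any infinite part of the sequence is equivalent, up to an atom at the base point, to a measure expansion property: dilating a compact set by $t\ge1$ along geodesics multiplies its measure by at least $t^N$. On a complete Riemannian manifold this forces the base point to be a pole. The same proof characterises $\mathrm{MCP}(0,N)$ by sharp Hardy inequalities and removes the non-branching hypothesis from the known rigidity theorem. We also show that the $k$-th inequality alone gives volume monotonicity up to a factor $1-O(k^{-1}\log k)$, and that this order is optimal.

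## 1. Introduction

Throughout, $(X,d)$ is a complete separable metric space, $m$ is a Borel measure that is finite on bounded sets, and $o\in X$. We write
$$r=d(o,\cdot),\qquad X_*=X\setminus\{o\},\qquad B_\rho=\{r<\rho\},\qquad V(\rho)=m(B_\rho\setminus\{o\}),$$
and assume $m(X_*)>0$. Let $\mathrm{Lip}_b$ be the space of Lipschitz functions with bounded support, and $\mathrm{Lip}_*$ the subspace of those vanishing near $o$. Put $\operatorname{lip}u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$, with value $0$ at isolated points. The inequalities of interest are
$$\int r^{2k}(\operatorname{lip}u)^2\,dm\int r^{2k+2}u^2\,dm\ \ge\ \Big(\frac N2+k\Big)^2\Big(\int r^{2k}u^2\,dm\Big)^2. \tag{$\mathrm{CKN}_{N,k}$}$$
They belong to the family introduced in [CKN]. On $\mathbb R^N$ they hold and are sharp [CC].

### 1.1 Previous results

The best result I know for general spaces is the following. The constant $C$ of [XZ] is our $N/2$.

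**Theorem (Xu–Zhang [XZ, Theorem 1.1]).** *Let $N>0$ and let $m$ have full support. Assume that $\int e^{-\lambda r^2}dm<\infty$ for all $\lambda>0$, and that $(\mathrm{CKN}_{N,k})$ holds on $\mathrm{Lip}_b$ for every $k=0,1,2,\dots$. Then $\rho^{-N-2\ell}\int_{B_\rho}r^{2\ell}dm$ is non-decreasing in $\rho$ for $\ell=0,1,2,\dots$.*

They also give an $L^p$ analogue [XZ, Theorem 1.6]. By placing an atom at $o$, they show that $k=0$ cannot be omitted. For *essentially non-branching* $\mathrm{MCP}(0,N)$ spaces they prove that the inequalities characterise volume cones [XZ, Theorem 1.4], extending Han–Xu [HX].

On Riemannian and Finsler manifolds, sharp inequalities of this kind and rigidity theorems are known under curvature bounds [Kr, Ng, HKZ, LX]. For the distance to the boundary of a Euclidean domain, sharp Hardy inequalities are linked to mean convexity in [LLL, Ps].

### 1.2 New results

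For $t>0$ and $K\subset X$ define
$$R_t=\{(x,y):\ r(y)=t\,r(x),\ \ d(x,y)=|t-1|\,r(x)\},$$
$$Z_t(K)=\{y:\ (x,y)\in R_t\text{ for some }x\in K\}.$$
The set $R_t$ is closed, and $Z_t(K)$ is closed if $K$ is compact. In Euclidean space with $o=0$ we have $Z_t(K)=tK$.

**Definition.** The *measure expansion property* $\mathrm E(N)$ holds at $o$ if $m(Z_t(K))\ge t^Nm(K)$ for all compact $K\subset X_*$ and all $t\ge1$.

We treat a larger family of inequalities. Let $H(p,\sigma,s;c)$ be the statement that, for all $u\in\mathrm{Lip}_*$,
$$c\int r^s|u|^p\,dm\le p\Big(\int r^{s-(p-1)\sigma}(r\operatorname{lip}u)^p\,dm\Big)^{1/p}\Big(\int r^{s+\sigma}|u|^p\,dm\Big)^{1-1/p}.$$
Then $(\mathrm{CKN}_{N,k})$ on $\mathrm{Lip}_*$ is $H(2,2,2k;N+2k)$. The $L^p$ inequalities of [XZ] have $\sigma=p/(p-1)$ and $s=\sigma k$. The case $\sigma=0$ gives weighted Hardy inequalities.

Fix a sign $\varepsilon=\pm1$, and put $J_{+1}=[1,\infty)$ and $J_{-1}=(0,1]$. Let $\Gamma_\varepsilon$ be the set of geodesics $\gamma:J_\varepsilon\to X$ such that
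$$r(\gamma_t)=t\,r(\gamma_1),\qquad d(\gamma_t,\gamma_{t'})=|t-t'|\,r(\gamma_1). \tag{1}$$
It carries the topology of locally uniform convergence. Write $e_t(\gamma)=\gamma_t$.

**Theorem A.** *Let $N\in\mathbb R$, $\varepsilon=\pm1$, $1<p<\infty$ and $\varepsilon\sigma\ge0$. The following are equivalent.*

* **(a)** *$H(p,\sigma,s;\varepsilon(N+s))$ holds for every $s\in\mathbb R$.*
* **(b)** *$H(p,\sigma,s_j;\varepsilon(N+s_j)-\delta_j)$ holds for some sequences with $\varepsilon s_j\to+\infty$ and $\delta_j\to0$.*
* **(c)** *$m(Z_t(K))\ge t^Nm(K)$ for all compact $K\subset X_*$ and all $t\in J_\varepsilon$.*
* **(d)** *There is a Borel measure $\Pi$ on $\Gamma_\varepsilon$ with $(e_1)_\#\Pi=m|_{X_*}$ and $t^N(e_t)_\#\Pi\le m$ for all $t\in J_\varepsilon$.*
* **(e)** *$\varepsilon(N+s)\int r^s|v|\,dm\le\int r^{s+1}\operatorname{lip}v\,dm$ for all $s\in\mathbb R$ and $v\in\mathrm{Lip}_*$.*

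In particular, (a) and (b) do not depend on $p$ or $\sigma$. The space is not assumed to be geodesic, locally compact or doubling, and there is no growth assumption. The geodesics in (d) are produced by the inequalities.

For $\varepsilon=1$, condition (c) is $\mathrm E(N)$, and we obtain the following strengthening of the Xu–Zhang theorem.

**Corollary B.**

1. *Let $N>0$. Then $(\mathrm{CKN}_{N,k})$ holds on $\mathrm{Lip}_b$ for all $k=0,1,2,\dots$ if and only if $\mathrm E(N)$ holds and $m(\{o\})=0$. In that case it holds for all real $k\ge0$.*
2. *Let $N>0$, and suppose only that $(\mathrm{CKN}_{N,k})$ holds on $\mathrm{Lip}_*$ for an unbounded set of $k\ge0$. Then $\mathrm E(N)$ holds. Moreover, for every real $s\ge0$, the function $V_s(\rho)=\int_{B_\rho\setminus\{o\}}r^sdm$ is a convex function of $\rho^{N+s}$. In particular $V_s(\rho)/\rho^{N+s}$ is non-decreasing.*
3. *Let $\kappa(k)$ be the largest number such that $H(2,2,2k;2\kappa(k))$ holds. On every space, with $\sup\emptyset=-\infty$,*
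$$\lim_{k\to\infty}(\kappa(k)-k)=\inf_{k\ge0}(\kappa(k)-k)=\tfrac12\sup\{N\in\mathbb R:\ \mathrm E(N)\text{ holds}\}.$$

So Gaussian integrability is unnecessary. Also, the atom in the example of [XZ] is the only obstruction to using an arbitrary infinite set of $k$.

**Corollary C.** *Let $X$ be a complete connected Riemannian manifold without boundary, of dimension $n\ge2$, and let $m$ have a smooth positive density. Let $N>0$. Then $(\mathrm{CKN}_{N,k})$ holds for an unbounded set of $k\ge0$ if and only if $\exp_o:T_oX\to X$ is a diffeomorphism and the weighted Laplacian satisfies $\Delta_mr\ge(N-1)/r$ on $X_*$.*

*In particular, a complete surface with its area measure satisfies $(\mathrm{CKN}_{2,k})$ for all $k\ge0$ and all base points if and only if it is a Cartan–Hadamard surface.*

This is much more than volume monotonicity. On a flat cylinder $V(\rho)/\rho$ is non-decreasing, because stretching the axis by $t\ge1$ maps $B_\rho$ into $B_{t\rho}$. Yet by Corollary C, for every $N>0$, $(\mathrm{CKN}_{N,k})$ fails there for all large $k$.

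The sign $\varepsilon=-1$ concerns Ohta's measure contraction property [Oh]. For $N\geq 1$, a geodesic space with $\operatorname{supp}m=X$ satisfies $\mathrm{MCP}(0,N)$ if the following holds. For every $o$ and every Borel set $A$ with $0<m(A)<\infty$, there is a probability measure $\nu$ on constant-speed geodesics $\gamma:[0,1]\to X$ with $\gamma_0=o$ such that
$$m(A)\,(e_1)_\#\nu=m|_A,\qquad t^Nm(A)\,(e_t)_\#\nu\le m\quad(0\le t\le1).$$

**Corollary D.** *Let $X$ be geodesic with more than one point, $\operatorname{supp}m=X$, $N\ge1$ and $1<p<\infty$.*

1. *$\mathrm{MCP}(0,N)$ holds if and only if, for every base point $o$, the Hardy inequality*
$$\int r^{p-b}(\operatorname{lip}u)^p\,dm\ge\Big(\frac{b-N}p\Big)^p\int r^{-b}|u|^p\,dm\qquad(u\in\mathrm{Lip}_*)$$
*holds for an unbounded set of $b>N$. It then holds for all $b>N$.*
2. *Assume $\mathrm{MCP}(0,N)$ and fix $o$. Then $(\mathrm{CKN}_{N,k})$ holds on $\mathrm{Lip}_b$ for one real $k\ge0$ if and only if it holds for all real $k\geq 0$, if and only if $m(B_\rho)/\rho^N$ is constant.*

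Part 2 is [XZ, Theorem 1.4] without the non-branching hypothesis.

The last result describes what a single inequality gives.

**Theorem E.** *Let $N>0$.*

1. *Suppose $(\mathrm{CKN}_{N,k})$ holds on $\mathrm{Lip}_*$ for one real $k\ge1$, and put $\theta=\frac{N}{2(N+2k-2)}$. Then*
$$\frac{V(R)}{R^N}\ge c_\theta\frac{V(\rho)}{\rho^N}\qquad(0<\rho<R),$$
*where $c_\theta>0$ depends only on $\theta$ and $c_\theta\ge1-\theta(4+\log(1/\theta))$.*
2. *There is $c_N>0$ such that, for all large $k_0$, some weighted half-line satisfies $(\mathrm{CKN}_{N,k})$ on $\mathrm{Lip}_b$ for every real $k\in[0,k_0]$, while*
$$V(1)\le\Big(1-c_N\frac{\log k_0}{k_0}\Big)\frac{V(1/2)}{(1/2)^N}.$$

Thus the order $k^{-1}\log k$ is optimal. Together with Corollary B, this shows that a set of exponents $k\ge0$ forces $V(\rho)/\rho^N$ to be non-decreasing **if and only if it is unbounded**.

### 1.3 Method

Xu and Zhang test the inequalities with Gaussians and apply Bernstein's theorem. We multiply the Gaussian by an arbitrary, non-radial function and average over the Gaussian's scale. The averaging measure is a Gamma law, as in the Post–Widder inversion formula [Wi]. In the limit we obtain a weak Laplacian comparison for $r$, expressed through a one-sided derivative in the spirit of Gigli [Gi].

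We integrate this comparison along the Hopf–Lax semigroup. The estimates we need for that semigroup are standard (see [AGS]) and are reproved below. Strassen's theorem [St] then produces the geodesics.

In Theorem A, (a)⇒(b) is trivial. Sections 2–4 prove (b)⇒(c)⇒(d)⇒(e)⇒(a).

## 2. A weak Laplacian comparison

For fixed $x$, the map $u\mapsto\operatorname{lip}u(x)$ is a seminorm, and $\operatorname{lip}r\le1$. Adding to $u$ a constant, or a function that is $o(d(x,\cdot))$ at $x$, does not change $\operatorname{lip}u(x)$. So if $f$ is Lipschitz and $\phi$ is differentiable at $r(x)$, then
$$\operatorname{lip}\big(f\phi(r)\big)(x)=\operatorname{lip}\big(\phi(r(x))\,f+f(x)\phi'(r(x))\,r\big)(x). \tag{2}$$

For Lipschitz $f$ and $L>0$ put
$$D_Lf=\operatorname{lip}(f-\varepsilon Lr)-L .$$
By the triangle inequality, $D_Lf\le\operatorname{lip}f$ and $D_Lf$ is non-increasing in $L$. Hence
$$Df:=\inf_{L>0}D_Lf=\lim_{L\to\infty}D_Lf$$
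is a Borel function with values in $[-\infty,\operatorname{lip}f]$. On a Riemannian manifold, $Df=-\varepsilon\,\partial_rf$ almost everywhere.

**Proposition 1.** *Condition (b) implies*
$$\int_{\{f>0\}}f^{p-1}\,Df\;r^{1-N}\,dm\ge0\qquad\text{for all }0\le f\in\mathrm{Lip}_*. \tag{W}$$

*Proof.* Fix $f$. For $x\in X$ and $T>0$ define
$$G(x,T)=T^{1-p}\Big[\operatorname{lip}\big(r(x)f-\varepsilon Tf(x)\,r\big)(x)\Big]^p-Tf(x)^p .$$
This function is jointly Borel and vanishes for $x\notin\operatorname{supp}f$. For a constant $C$ depending only on $f$ and $p$,
$$-Tf^p\le G\le T\Big[\Big(f+\frac{r\operatorname{lip}f}T\Big)^p-f^p\Big]\le C(1+T^{1-p}). \tag{3}$$

*Step 1: averaging one inequality.* Suppose $H(p,\sigma,s;c)$ holds, where
$$a:=\frac{\varepsilon(N+s)}p>0,\qquad c=pa-\delta.$$
If $\sigma\ne0$, suppose also that $\alpha:=(N+s)/\sigma=pa/|\sigma|$ exceeds $p-1$.

Young's inequality gives $pA^{1/p}B^{1-1/p}\le\lambda^{1-p}A+(p-1)\lambda B$ for $A,B\ge0$ and $\lambda>0$. Therefore, with $T=\lambda r^\sigma$,
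$$0\le\int r^s\Big[T^{1-p}(r\operatorname{lip}u)^p+\big((p-1)T-c\big)|u|^p\Big]dm. \tag{4}$$

If $\sigma\ne0$, take $u=f\phi(r)$ with $\phi(r)=\exp(-\lambda r^\sigma/|\sigma|)$. Then $r\phi'/\phi=-\varepsilon T$, so (2) and (4) give
$$0\le\int r^se^{-pT/|\sigma|}\big[G(x,T)+(pT-c)f^p\big]\,dm(x),\qquad T=\lambda r(x)^\sigma .$$
Multiply by $\lambda^{\alpha-1}$ and integrate over $\lambda>0$. Fubini's theorem applies by (3), because $\alpha>p-1$ and $f$ is supported in an annulus. For fixed $x$, change variables from $\lambda$ to $T$. This turns the weight $r^s$ into $r^{s-\sigma\alpha}=r^{-N}$.

Let $P$ be the probability measure on $(0,\infty)$ with density proportional to $T^{\alpha-1}e^{-pT/|\sigma|}$. Its mean is $a$, so $\int(pT-c)\,dP=\delta$. We obtain
$$0\le\int\Big(\int G(x,T)\,dP(T)+\delta f(x)^p\Big)\,r(x)^{-N}\,dm(x). \tag{5}$$

If $\sigma=0$, take $\lambda=a$ and $u=fr^{-\varepsilon a}$ in (4). This gives (5) with $P$ the Dirac mass at $a$.

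*Step 2: the limit.* By (b), inequality (5) holds for all large $j$, with measures $P_j$ and numbers $\delta_j\to0$. The moment $\int T^{1-p}dP_j$ equals $a_j^{1-p}$ if $\sigma=0$, and
$$(p/|\sigma|)^{p-1}\,\Gamma(\alpha_j+1-p)/\Gamma(\alpha_j)$$
otherwise. In both cases it tends to $0$. Hence $\int_{(0,T_0]}(1+T^{1-p})\,dP_j\to0$ for every $T_0$. By (3), the functions $\int G(\cdot,T)\,dP_j$ are uniformly bounded above, and
$$\limsup_{j\to\infty}\int G(x,T)\,dP_j(T)\le\limsup_{T\to\infty}G(x,T).$$

If $f(x)=0$, then $G(x,T)=T^{1-p}(r\operatorname{lip}f)^p(x)\to0$. If $f(x)>0$, put $L=Tf(x)/r(x)$. For fixed $L_0$ and all $T$ so large that $L\ge L_0$, we have at $x$
$$G=T\Big[\Big(f+\frac{rD_Lf}T\Big)^p-f^p\Big]\le T\Big[\Big(f+\frac{rD_{L_0}f}T\Big)^p-f^p\Big].$$
The right side tends to $pf^{p-1}rD_{L_0}f$ as $T\to\infty$. Letting $L_0\to\infty$ gives $\limsup_TG\le pf^{p-1}rDf$. Fatou's lemma for functions bounded above, applied in (5), now gives (W). ∎

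## 3. From the Laplacian comparison to sets

**Proposition 2.** *(W) implies (c).*

*Proof.* Fix a non-empty compact set $K\subset X_*$ and $t_1=1+\varepsilon\tau_1\in J_\varepsilon$ with $\tau_1>0$. For $0<\tau\le\tau_1$ write $t=1+\varepsilon\tau$ and define
$$\Phi_\tau(x,y)=\frac{d(x,y)^2}{2\tau}+\frac{\varepsilon r(x)^2}2-\frac{\varepsilon r(y)^2}{2t}.$$
Expanding the squares shows that
$$\Phi_\tau(x,y)=\frac{d(x,y)^2-(r(y)-r(x))^2}{2\tau}+\frac{(r(y)-t\,r(x))^2}{2t\tau}. \tag{6}$$
Both terms are non-negative, and $\Phi_\tau$ vanishes exactly on $R_t$.

For $M>0$ put
$$w_\tau(y)=\min_{x\in K}\Big[\frac{d(x,y)^2}{2\tau}+\frac{\varepsilon r(x)^2}2\Big],$$
$$g_\tau=\min_{x\in K}\Phi_\tau(x,\cdot)=w_\tau-\frac{\varepsilon r^2}{2t},\qquad f_\tau=(1-Mg_\tau)^+ .$$
If $f_\tau(y)>0$, then (6) gives $|r(y)-t\,r(x)|\le(2t\tau/M)^{1/2}$ for some $x\in K$. So for large $M$, all the $f_\tau$ with $0<\tau\le\tau_1$ are supported in one annulus $\{\rho_0\le r\le\rho_1\}$ with $\rho_0>0$. For each $\tau_0>0$, the map $(\tau,y)\mapsto f_\tau(y)$ is then Lipschitz on $[\tau_0,\tau_1]\times X$. In particular $f_\tau\in\mathrm{Lip}_*$.

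*Claim.* If $f_\tau(y)>0$ and $\partial_\tau f_\tau(y)$ exists, then
$$\partial_\tau f_\tau(y)\ge\frac{r(y)}t\,Df_\tau(y). \tag{7}$$

Among the minimisers in the definition of $w_\tau(y)$, choose $x$ farthest from $y$. Put $q=d(x,y)/\tau$ and $b=r(y)/t>0$. We have $g_{\tau'}(y)\le\Phi_{\tau'}(x,y)$ for all $\tau'$, with equality at $\tau'=\tau$. So the derivatives at $\tau$ agree, and
$$\partial_\tau f_\tau(y)=-M\,\partial_\tau\Phi_\tau(x,y)=\tfrac M2(q^2-b^2)\ge Mb(q-b). \tag{8}$$

Next let $y_n\to y$ with $y_n\ne y$, and let $x_n$ be a minimiser for $w_\tau(y_n)$. Using $x$ as a competitor at $y_n$, and $x_n$ as a competitor at $y$, we get
$$-\frac{d(x_n,y)+d(x_n,y_n)}{2\tau}\le\frac{w_\tau(y_n)-w_\tau(y)}{d(y_n,y)}\le\frac{d(x,y)+d(x,y_n)}{2\tau}.$$
The set $K$ is compact, and every cluster point of $(x_n)$ is a minimiser for $w_\tau(y)$. Hence $\operatorname{lip}w_\tau(y)\le q$.

Near $y$ we have
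$$f_\tau-\varepsilon Mb\,r=\text{const}-Mw_\tau+\frac{\varepsilon M}{2t}\,(r-r(y))^2 .$$
Therefore $Df_\tau(y)\le D_{Mb}f_\tau(y)\le M(q-b)$. Together with (8), this proves (7).

Let $\omega=r^{-N}m|_{X_*}$ and $I(\tau)=\int f_\tau^p\,d\omega$. By Fubini's theorem, (7) and (W),
$$I(\tau_1)-I(\tau_0)=\int_{\tau_0}^{\tau_1}\!\!\int_{\{f_\tau>0\}}pf_\tau^{p-1}\,\partial_\tau f_\tau\,d\omega\,d\tau\ge0 .$$
For $y\in K$ we have $0\le g_\tau(y)\le\Phi_\tau(y,y)=\tau r(y)^2/(2t)$, which tends to $0$ with $\tau$. Letting $\tau_0\to0$ gives $I(\tau_1)\ge\omega(K)$. As $M\to\infty$, the function $f_{\tau_1}$ decreases to the indicator of $Z_{t_1}(K)$. We conclude that
$$\omega(Z_t(K))\ge\omega(K)\qquad(K\subset X_*\text{ compact},\ t\in J_\varepsilon). \tag{9}$$

To pass from $\omega$ to $m$, fix $\eta>1$ and choose compact sets $K_i\subset K\cap\{\eta^i\le r<\eta^{i+1}\}$ for $i\in\mathbb Z$. The sets $Z_t(K_i)$ are disjoint subsets of $Z_t(K)$. By (9), $m(Z_t(K_i))\ge\eta^{-|N|}t^Nm(K_i)$. Sum over $i$, use inner regularity, and let $\eta\downarrow1$. This gives (c). ∎

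## 4. End of the proof of Theorem A

We use the following form of Strassen's theorem [St, Theorem 11].

> Let $\mu,\mu'$ be finite Borel measures on Polish spaces $S,S'$, and let $R\subset S\times S'$ be closed. Suppose that $\mu(K)\le\mu'(\{y:(x,y)\in R\text{ for some }x\in K\})$ for all compact $K\subset S$. Then some measure concentrated on $R$ has first marginal $\mu$ and second marginal at most $\mu'$.

The theorem is usually stated for equal masses, and compact sets suffice by inner regularity. To reduce to equal masses, add to $S$ an isolated point of mass $\mu'(S')-\mu(S)\ge0$ that is related to every point of $S'$.

**(c)⇒(d).** Partition $X_*$ into the annuli $A=\{2^l\le r<2^{l+1}\}$, $l\in\mathbb Z$. Write $tA=\{t2^l\le r<t2^{l+1}\}$.

Let $q\in J_\varepsilon$. By (c) and inner regularity, Strassen's theorem applies to $\mu=m|_A$, $\mu'=q^{-N}m|_{qA}$ and $R=R_q$. Disintegrate the resulting measures with respect to their first marginals. Since the annuli $qA$ are disjoint, we obtain a Markov kernel $P_q$ on $X_*$ such that
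$$\int_{X_*}P_q(x,\cdot)\,dm(x)\le q^{-N}m,$$
and $(x,y)\in R_q$ for $m$-a.e. $x$ and $P_q(x,\cdot)$-a.e. $y$.

Fix an annulus $A$ with $m(A)>0$. Let $\mathbb D=\{2^{\varepsilon i/2^n}:i,n\in\mathbb Z_{\ge0}\}$, a countable dense subset of $J_\varepsilon$. For each $n$, put $q=2^{\varepsilon/2^n}$ and run the Markov chain $(Y_i)_{i\ge0}$ with kernel $P_q$ and initial measure $m|_A$. By induction, the distribution of $Y_i$ is at most $q^{-iN}m|_{q^iA}$, and $(Y_i,Y_{i+1})\in R_q$ almost everywhere. Thus $r(Y_i)=q^ir(Y_0)$, and for $i<j$,
$$|r(Y_j)-r(Y_i)|\le d(Y_i,Y_j)\le\sum_{l=i}^{j-1}d(Y_l,Y_{l+1})=|r(Y_j)-r(Y_i)| .$$
Put $\gamma_{q^i}=Y_i$, and put $\gamma_t=o$ for all other $t\in\mathbb D$. This defines a measure $\Pi_n$ of mass $m(A)$ on the Polish space $X^{\mathbb D}$. Under $\Pi_n$, the relations (1) hold whenever $t$ and $t'$ are powers of $q$.

For fixed $t\in\mathbb D$ and all large $n$, the $t$-marginal of $\Pi_n$ is at most the finite measure $t^{-N}m|_{tA}$. So each sequence of marginals is tight, and hence $(\Pi_n)$ is tight. Let $\Pi_A$ be a weak limit point.

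The relations (1) are closed conditions, so they hold $\Pi_A$-a.e. for all $t,t'\in\mathbb D$. Since $X$ is complete, almost every $\gamma$ extends uniquely to an element of $\Gamma_\varepsilon$. We may therefore regard $\Pi_A$ as a measure on $\Gamma_\varepsilon$, and $(e_1)_\#\Pi_A=m|_A$.

For bounded continuous $\varphi\ge0$ with bounded support,
$$t^N\int\varphi(\gamma_t)\,d\Pi_A\le\int\varphi\,dm$$
holds for $t\in\mathbb D$, and by continuity for all $t\in J_\varepsilon$. So $t^N(e_t)_\#\Pi_A\le m$. These measures are concentrated on the disjoint annuli $tA$. Hence $\Pi=\sum_A\Pi_A$ satisfies (d).

**(d)⇒(e).** Since $\operatorname{lip}|v|\le\operatorname{lip}v$, we may assume $v\ge0$. By (d) and (1),
$$\int r^sv\,dm\ge t^{N+s}\int r(\gamma_1)^s\,v(\gamma_t)\,d\Pi,$$
with equality at $t=1$. For $t\in J_\varepsilon\setminus\{1\}$ this gives
$$\frac{1-t^{-N-s}}{|t-1|}\int r^sv\,dm\le\int r(\gamma_1)^{s+1}\,\frac{v(\gamma_1)-v(\gamma_t)}{d(\gamma_1,\gamma_t)}\,d\Pi . \tag{10}$$
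As $t\to1$, the factor on the left tends to $\varepsilon(N+s)$. For $t$ near $1$, the integrand on the right is uniformly bounded and vanishes unless $\gamma_1$ lies in a fixed annulus. Its upper limit is at most $(r^{s+1}\operatorname{lip}v)(\gamma_1)$. Fatou's lemma gives (e).

**(e)⇒(a).** Take $v=|u|^p$, so that $\operatorname{lip}v\le p|u|^{p-1}\operatorname{lip}u$. Apply Hölder's inequality to
$$r^{s+1}|u|^{p-1}\operatorname{lip}u=\big(r^{(s-(p-1)\sigma)/p}\,r\operatorname{lip}u\big)\big(r^{(s+\sigma)/p}|u|\big)^{p-1}.$$
This completes the proof of Theorem A. ∎

## 5. Proofs of the corollaries

**Lemma 3.** *If (d) holds, then $r_\#(m|_{X_*})=h(\rho)\rho^{N-1}d\rho$, where $\varepsilon h$ is non-decreasing on $(0,\infty)$.*

*Proof.* Let $\mu=(\log r)_\#(r^{-N}m|_{X_*})$, a locally finite measure on $\mathbb R$. By (d), $\mu(E+\log t)\ge\mu(E)$ for all Borel $E$ and $t\in J_\varepsilon$. Let $F$ be a distribution function of $\mu$. Comparing adjacent intervals of equal length shows that $\varepsilon F$ is midpoint convex. It is locally bounded, hence convex. Take $h(\rho)=F'_+(\log\rho)$. ∎

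**Proof of Corollary B.** Use Theorem A with $\varepsilon=1$ and $p=\sigma=2$.

*Part 2.* The hypothesis implies (b), so $\mathrm E(N)$ and (d) hold. By Lemma 3, $V_s(\rho)=\int_0^\rho h(\xi)\xi^{N+s-1}d\xi$ with $h$ non-decreasing. This is a convex function of $\rho^{N+s}$ that vanishes at $0$.

*Part 1.* Suppose the inequalities hold. Then $\mathrm E(N)$ holds by part 2. Test $(\mathrm{CKN}_{N,0})$ with $u=\min\{1,(2-r/\eta)^+\}$. This gives
$$\tfrac{N^2}4\,m(\{o\})^2\le\eta^{-2}V(2\eta)\cdot4\eta^2V(2\eta).$$
The right side tends to $0$ as $\eta\to0$, so $m(\{o\})=0$.

Conversely, assume $\mathrm E(N)$ and $m(\{o\})=0$. For $s\ge0$, inequality (10) and the passage to the limit remain valid for $v\in\mathrm{Lip}_b$, with a ball in place of the annulus. Take $s=2k$ and $v=u^2$, and apply the Cauchy–Schwarz inequality.

*Part 3.* If $\mathrm E(N)$ holds, then $\kappa(k)-k\ge N/2$ for all $k$, by (a). If $\limsup_{k\to\infty}(\kappa(k)-k)>N/2$, then (b) holds, and hence so does $\mathrm E(N)$. These two facts give the formula. ∎

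**Proof of Corollary C.** By Corollary B, the inequalities are equivalent to $\mathrm E(N)$.

Assume $\mathrm E(N)$. The set $F=\{x:Z_2(\{x\})\ne\emptyset\}$ contains $o$, and it is closed because $X$ is proper. By $\mathrm E(N)$, every compact subset of $X\setminus F$ is null. Hence $F=X$.

If $x\neq o$ and $(x,y)\in R_2$, then any minimising geodesic from $o$ to $x$, followed by one from $x$ to $y$, is minimising. So $x$ is not a cut point of $o$. The cut locus is therefore empty, and $\exp_o$ is a diffeomorphism.

Whenever $\exp_o$ is a diffeomorphism, $Z_t(\{\exp_ov\})=\{\exp_o(tv)\}$ for $t\ge1$. Write $dm=j(v)\,dv$ in normal coordinates. Then $\mathrm E(N)$ says that $t^nj(tv)\ge t^Nj(v)$ for $t\ge1$. Equivalently, $r^{n-N}j$ is non-decreasing along rays. Since $\Delta_mr=\partial_r\log(r^{n-1}j)$, this is the inequality $\Delta_mr\ge(N-1)/r$.

For a surface with its area measure, $j(v)=1-\mathcal K(o)|v|^2/6+O(|v|^3)$, where $\mathcal K$ is the Gauss curvature. So $\mathrm E(2)$ at every point forces $\mathcal K\le0$, and the surface is diffeomorphic to $\mathbb R^2$. The converse follows from the Cartan–Hadamard and Laplacian comparison theorems. ∎

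**Proof of Corollary D.**

*Part 1.* The Hardy inequality is $H(p,0,-b;b-N)$, so we use Theorem A with $\varepsilon=-1$ and $\sigma=0$. Applying the definition of $\mathrm{MCP}(0,N)$ to $A=K$ gives (c) at every base point.

Conversely, suppose (d) holds at every base point. Extend the curves by $\gamma_0=o$ and restrict $\Pi$ to $\{\gamma_1\in A\}$. Add the mass $m(A\cap\{o\})$ on the constant curve, and divide by $m(A)$. This is the required $\nu$.

*Part 2.* Condition (d) with $\varepsilon=-1$ holds at every base point. Lemma 3 at a base point other than $o$ shows that $m(\{o\})=0$. Lemma 3 at $o$ gives a non-increasing density $h$. In particular, $m$ has polynomial growth.

Suppose $(\mathrm{CKN}_{N,k})$ holds for one $k\ge0$, and put $a=N/2+k$. Test with $(e^{-r^2/2}-\eta)^+$ and let $\eta\downarrow0$. This gives $\int(r^2-a)r^{2k}e^{-r^2}dm\ge0$. Since $\int_0^\infty(\rho^2-a)\rho^{2a-1}e^{-\rho^2}d\rho=0$, it follows that
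$$\int_0^\infty(\rho^2-a)\big(h(\rho)-h(\sqrt a)\big)\rho^{2a-1}e^{-\rho^2}d\rho\ge0 .$$
The integrand is non-positive. So $h$ is constant almost everywhere, and $m(B_\rho)/\rho^N$ is constant.

Now suppose $m(B_\rho)/\rho^N$ is constant. Let $\Pi$ be as in (d) with $\varepsilon=-1$, and let $0<t\le1$. The measure $t^N(e_t)_\#\Pi$ is at most $m$, and it gives each ball $B_\rho$ the mass $t^Nm(B_{\rho/t})=m(B_\rho)$. It therefore equals $m$.

Let $K\subset X_*$ be compact. If $\gamma_t\in K$, then $\gamma_1\in Z_{1/t}(K)$. Hence
$$m(K)=t^N\,\Pi(\gamma_t\in K)\le t^N\,m(Z_{1/t}(K)).$$
This is $\mathrm E(N)$, and Corollary B gives $(\mathrm{CKN}_{N,k})$ for all real $k\ge0$. ∎

## 6. Proof of Theorem E

### 6.1 The lower bound

Apply (5) with $p=\sigma=2$, $\varepsilon=1$, $s=2k$ and $\delta=0$. Here $\alpha=N/2+k>1$ and $\int T^{-1}dP=1/(\alpha-1)$. Note that $4\theta=N/(\alpha-1)$ and $0<\theta\le1/2$.

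Put $z=r^N$ and take $f=\psi(z)$. We require $\psi\ge0$ to be Lipschitz, compactly supported in $(0,\infty)$, and differentiable at $z(x)$ for $m$-a.e. $x\in X_*$. Since $\operatorname{lip}r\le1$,
$$G\le T^{-1}(Nz\psi'-T\psi)^2-T\psi^2=T^{-1}N^2z^2\psi'^2-2Nz\psi\psi' .$$
So (5) gives
$$\int_{X_*}\big[4\theta z\,\psi'(z)^2-2\psi(z)\psi'(z)\big]\,dm\ge0 . \tag{11}$$

Define $\varphi:[0,1]\to[0,1]$ by
$$y=\int_0^{\varphi(y)}\sqrt{1+2\theta/\xi}\;d\xi .$$
Then $\varphi'=\sqrt{\varphi/(\varphi+2\theta)}\le1$ and $(\sqrt\varphi)'=\frac12(\varphi+2\theta)^{-1/2}$. So $\sqrt\varphi$ is Lipschitz, and
$$4\theta\big((\sqrt\varphi)'\big)^2+\varphi'=\tfrac12(1-\varphi'^2)+\varphi'\le1 . \tag{12}$$

Since $V$ is left-continuous, we may assume that the spheres of radii $\rho$ and $R$ are null. Put $z_1=\rho^N$, $z_2=R^N$ and $\beta=\varphi(1-z_1/z_2)$. Take
$$\psi(z)=\begin{cases}\sqrt{\beta z/z_1},&0<z\le z_1,\\ \sqrt{\varphi(1-z/z_2)},&z_1\le z\le z_2,\\ 0,&z\ge z_2.\end{cases}$$
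Inequality (11) holds for this $\psi$. To see this, replace the first piece by $\sqrt\beta\,(\sqrt z-\sqrt\eta)^+/(\sqrt{z_1}-\sqrt\eta)$ and let $\eta\to0$ through values with $m(\{z=\eta\})=0$. The integrands converge pointwise and stay bounded.

The integrand in (11) equals $-(1-\theta)\beta/z_1$ for $0<z<z_1$. By (12), it is at most $1/z_2$ for $z_1<z<z_2$. Therefore
$$(1-\theta)\beta\,\frac{V(\rho)}{z_1}\le\frac{V(R)-V(\rho)}{z_2}.$$
Since $\varphi'\le1$, we have $\beta\ge\varphi(1)-z_1/z_2$. Hence
$$\frac{V(R)}{z_2}\ge\Big(\frac{z_1}{z_2}+(1-\theta)\beta\Big)\frac{V(\rho)}{z_1}\ge(1-\theta)\varphi(1)\,\frac{V(\rho)}{z_1}.$$
Put $c_\theta=(1-\theta)\varphi(1)>0$. The stated bound on $c_\theta$ follows from
$$1-\varphi(1)=\int_0^{\varphi(1)}\Big(\sqrt{1+\tfrac{2\theta}\xi}-1\Big)d\xi\le\int_0^\theta\sqrt{\tfrac{2\theta}\xi}\,d\xi+\int_\theta^1\frac\theta\xi\,d\xi\le\theta\Big(3+\log\frac1\theta\Big).$$

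### 6.2 The example

Let $X=[0,\infty)$ and $o=0$. Take $k_0$ so large that $\Lambda:=N+2k_0\ge900$. Put
$$\delta=\frac1{30\sqrt\Lambda},\qquad I_0=[1-\delta,1],\qquad I=\Big[1-2\delta,\,1+\frac1\Lambda\Big],\qquad x=1+\frac1\Lambda-r .$$
On $I$ we have $r\ge1/2$ and $0\le x\le3\delta$, so $1/(8x^2)\ge10\Lambda$. On $I_0$ we have $x\ge1/\Lambda$.

Let $\chi$ be the continuous function that equals $1$ on $I_0$, vanishes outside $I$, and is affine on the two remaining intervals. Define a Lipschitz function $h$ by
$$h(0)=1,\qquad r\,h'(r)=\frac{\chi'(r)^2}{2\Lambda}-\frac{\mathbf 1_{I_0}(r)}{256\,\Lambda x^2}. \tag{13}$$
The total decrease of $h$ is at most $1/128$, so $h\ge1/2$. Set $dm=h(r)r^{N-1}dr$.

*The inequalities hold.* Fix $k\in[0,k_0]$ and put $n=N+2k\le\Lambda$. By optimising in $\lambda$, it suffices to prove, for all $u\in\mathrm{Lip}_b$ and $\lambda>0$, that
$$Q:=\int_0^\infty\big(u'^2+\lambda^2r^2u^2-n\lambda u^2\big)\,h\,r^{n-1}dr\ge0 .$$
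On $I$ put $v=r^{(n-1)/2}u$ and $b=\lambda r-\frac{n-1}{2r}$. Integration by parts gives
$$\begin{aligned}Q&=\int_0^\infty(u'+\lambda ru)^2\,h\,r^{n-1}dr+\lambda\int_0^\infty r^nu^2h'\,dr\\&\ge\frac12\int_I(v'+bv)^2dr+\lambda\int_Irh'v^2dr .\end{aligned} \tag{14}$$

The function $w=\chi v$ vanishes at both ends of $I$. Integrating by parts and using the one-dimensional Hardy inequality, we get
$$E:=\int_I(w'+bw)^2dr=\int_I\big(w'^2+(b^2-b')w^2\big)dr\ge\int_IUw^2dr,$$
where $U=\frac1{4x^2}+b^2-b'$. On $I$ we have $b'\le\lambda+2\Lambda$. There are two cases.

* If $\lambda\le8\Lambda$, then $b'\le10\Lambda\le1/(8x^2)$. So $U\ge1/(8x^2)$ on $I$.
* If $\lambda>8\Lambda$, then $b\ge3\lambda/8$ and $b^2-b'\ge\lambda^2/16$. So $U\ge\lambda/(4x)$ on $I$, and hence $U\ge\lambda/(4\Lambda x^2)$ on $I_0$.

Also $w'+bw=\chi(v'+bv)+\chi'v$. In both cases we obtain
$$\frac\lambda{64\Lambda}\int_{I_0}\frac{v^2}{x^2}\,dr\le\min\Big\{1,\frac\lambda\Lambda\Big\}E\le2\int_I(v'+bv)^2dr+\frac{2\lambda}\Lambda\int_I\chi'^2v^2dr .$$
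Divide by $4$ and use (13). This shows that the right side of (14) is non-negative. So $(\mathrm{CKN}_{N,k})$ holds for all $k\in[0,k_0]$.

*The volume ratio drops.* We have $h=1$ on $[0,1-2\delta]$, so $V(1/2)/(1/2)^N=1/N$. Integrating (13) gives
$$h\le1+\frac2{\Lambda\delta}-\frac{\mathbf 1_{I_0}}{256\,\Lambda x}\qquad\text{on }[1-2\delta,1].$$
For large $k_0$ we have $1/2\le r^{N-1}\le2$ on $I$. Moreover $\int_{I_0}dr/x=\log(1+\Lambda\delta)$. Hence
$$N\,V(1)\le1+\frac N\Lambda\Big(8-\frac1{512}\log\Big(1+\frac{\sqrt\Lambda}{30}\Big)\Big).$$
Since $\Lambda=N+2k_0$, the right side is at most $1-c_Nk_0^{-1}\log k_0$ for some $c_N>0$ and all large $k_0$. ∎
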